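\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\e{\varepsilon}
\def\de{\delta}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\Ad{{\rm Ad}\,}
\def\Im{{\rm Im}\,}
\def\Tr{{\rm T}}

\begin{document}

\title[An exact Rokhlin lemma]{Aperiodic automorphisms and orthogonal towers:\\
an exact Rokhlin lemma for von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the noncommutative Rokhlin lemma holds without an error term. If $\theta$ is an aperiodic automorphism of an arbitrary von Neumann algebra and $n\in\NN$, then there are projections $p$ and $q$ such that $p,\theta(p),\dots,\theta^{n-1}(p),q,\theta(q),\dots,\theta^{n}(q)$ are mutually orthogonal and sum to the identity. As a consequence, the tower theorems of Rokhlin and Alpern extend word for word to von Neumann algebras. We also show that a unitary operator on a separable Hilbert space has full spectrum exactly when, for every $n$, the space splits into two such towers. This strengthens a theorem of Arveson.
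\end{abstract}

\maketitle

\section{Introduction}

The Rokhlin lemma says that an aperiodic invertible measure-preserving transformation $S$ of a Lebesgue space admits, for every $n$, a set $B$ such that $B,S(B),\dots,S^{n-1}(B)$ are disjoint and fill all but an arbitrarily small part of the space. Alpern \cite{Alpern} showed that the whole space can be filled by towers of any prescribed relatively prime heights and of prescribed measures. See \cite{Kornfeld} for a survey.

The noncommutative counterpart was found in 1975 by Connes \cite{Connes}. For an aperiodic trace-preserving automorphism $\theta$ of a finite von Neumann algebra he constructed partitions of unity $(e_j)_{j\in\ZZ/n\ZZ}$ with
\begin{equation}\label{approx}
\|\theta(e_j)-e_{j+1}\|_2<\e .
\end{equation}
This theorem became a basic tool in the classification of group actions. It has been extended to amenable groups \cite{Ocneanu} and to traces that are not invariant \cite{AHS}, and it has operator norm analogues for several classes of $C^*$-algebras \cite{HO,Kishimoto,Nakamura}. Tower theorems for prescribed tiling shapes, formulated in ultrapowers, were obtained recently in \cite[Section 7.4]{ELNW}.

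In all these results a level of a tower, taken in the algebra itself, is only close to the image of the preceding one. In a commutative algebra this makes no difference, since one can delete the small overlaps of the sets involved. Two almost orthogonal projections, however, may be in generic position, and then there is no overlap to delete. This leaves open whether the Rokhlin lemma itself is true for von Neumann algebras: can the identity be filled, or nearly filled, by \emph{orthogonal iterates} of projections? We know of no earlier answer, even for the hyperfinite ${\rm II}_1$ factor. Our main result gives a positive answer, with no assumption on the type or size of the algebra and with no invariant state.

\begin{theorem}\label{main1}
Let $\theta$ be an automorphism of a von Neumann algebra $M$. Then {\rm (i)} and {\rm (ii)} below are equivalent.
\begin{itemize}
\item[(i)] $\theta$ is aperiodic.
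\item[(ii)] Let $\gamma$ be $\theta$ or any inner perturbation of $\theta$, and let $h_1,\dots,h_k\in\NN$ have greatest common divisor $1$. Then there are projections $p_1,\dots,p_k\in M$ such that the projections
$$
\gamma^j(p_i),\qquad 1\le i\le k,\quad 0\le j<h_i,
$$
are mutually orthogonal and have sum $1$.
\end{itemize}
\end{theorem}

The arithmetic condition cannot be dropped: if $d$ divides all the heights, then the towers produce an eigenvector of $\gamma$ with eigenvalue $e^{2\pi i/d}$. The theorems of Rokhlin and Alpern now follow in their usual form.

\begin{theorem}\label{main2}
Let $\theta$ be an aperiodic automorphism of a von Neumann algebra $M$, and let $\varphi$ be a normal state on $M$.
\begin{itemize}
\item[(a)] For all $n\in\NN$ and $\e>0$ there is a projection $p$ such that $p,\theta(p),\dots,\theta^{n-1}(p)$ are mutually orthogonal and $\sum_{j=0}^{n-1}\varphi(\theta^j(p))>1-\e$.
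\item[(b)] If $\varphi\circ\theta=\varphi$, then in Theorem \ref{main1}{\rm (ii)}, with $\gamma=\theta$, the masses $h_i\varphi(p_i)$ can be prescribed to be any positive numbers with sum $1$.
\end{itemize}
\end{theorem}

Part of the argument applies to inner automorphisms of $B(H)$. Arveson \cite{Arveson} proved that a unitary operator $U$ has the unit circle $\TT$ as its spectrum if and only if it has orthogonal orbit segments $x,Ux,\dots,U^nx$, $x\ne0$, of every length. M\"uller and Tomilov \cite{MT} showed that such segments can be chosen to close up approximately. It turns out that orthogonal segments can exhaust the space.

\begin{theorem}\label{main3}
A unitary operator $U$ on a separable Hilbert space $H\neq\{0\}$ has spectrum $\TT$ if and only if for every $n\in\NN$ there are closed subspaces $E,F$ giving an orthogonal decomposition
$$
H=E\oplus UE\oplus\dots\oplus U^{n-1}E\oplus F\oplus UF\oplus\dots\oplus U^{n}F.
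$$
\end{theorem}

We treat the existence of towers as a nonlinear equation for a unitary element. Section \ref{cocycles} provides solutions up to a small error in the operator norm. In a properly infinite algebra one can arrange that the linearized equation is solvable, and a fixed point argument finishes the proof (Section \ref{castles}).

The main difficulty lies in type ${\rm II}_1$, where this linear argument is not available (Section \ref{finite}). There we cancel an error of size $\de$ by the quadratic term of a perturbation of size $\sqrt\de$, which passes through a part of the algebra orthogonal to all parts used before. Corrections of this kind were used for vectors in \cite[Proposition 4.1]{MT}, where the whole of a subspace of finite codimension is available at each step. A finite algebra offers only a finite amount of room, so we alternate the corrections with steps that concentrate the error on a projection of small trace.

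\section{Notation}

Throughout, $M$ is a von Neumann algebra, $M_{sa}$ is its self-adjoint part, and $\sim$ is the Murray--von Neumann equivalence of projections. We write $\Im x=(x-x^*)/2i$ and $\Ad u(x)=uxu^*$. An inner perturbation of an automorphism $\al$ is an automorphism $\Ad u\circ\al$ with $u\in M$ unitary.

A \emph{tower} for $\al$ with base $p$ and height $h$ is a family of mutually orthogonal projections $p,\al(p),\dots,\al^{h-1}(p)$, called its levels. A \emph{castle} is a finite family of towers whose levels together form a partition of unity. The \emph{base} of a castle is the sum of the bases of its towers. A \emph{cyclic tower} of height $N$ is a partition of unity $(e_j)_{j\in\ZZ/N\ZZ}$ with $\al(e_j)=e_{j+1}$.

\section{Preliminaries}

For the comparison theory of projections we refer to \cite{KR}. An automorphism is \emph{properly outer} if it is not inner on $pMp$ for any nonzero invariant projection $p$. Equivalently, the largest invariant central projection on which it is inner is zero, see \cite{Kallman} and \cite{Connes}. It is \emph{aperiodic} if all its nonzero powers are properly outer. Aperiodicity passes to nonzero powers, to inner perturbations and to restrictions to invariant corners. On a type I algebra, an automorphism fixing the centre pointwise is inner.

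We use two results of Connes \cite[Theorems 1.2.1 and 1.2.5]{Connes}.
\begin{itemize}
\item[(C1)] If $M$ is $\sigma$-finite, $\theta$ is properly outer and $\e>0$, then each nonzero projection dominates a nonzero projection $f$ with $\|f\theta(f)\|\le\e$.
\item[(C2)] If $\theta$ is aperiodic and preserves a faithful normal tracial state $\tau$, then for all $n$ and $\e>0$ there is a partition of unity satisfying \eqref{approx}, where $\|x\|_2=\tau(x^*x)^{1/2}$.
\end{itemize}

If $M$ is of type ${\rm II}_1$, then $\Tr$ denotes its centre-valued trace. It determines the comparison of projections, and on the subprojections of $p$ it takes every central value between $0$ and $\Tr(p)$. We define the \emph{rank} $\rho(x)$ of $x\in M$ as $\|\Tr(s)\|$, where $s$ is the left or the right support of $x$. Then
$$
\rho(x+y)\le\rho(x)+\rho(y),\qquad \rho(axb)\le\rho(x)=\rho(x^*).
$$
In particular $\rho(e^{ix}-1)\le\rho(x)$ and $\rho(uv-1)\le\rho(u-1)+\rho(v-1)$. Automorphisms fixing the centre pointwise preserve $\Tr$ and $\rho$.

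The next observation turns our problem into an equation.

\begin{lemma}\label{base}
Let $\al$ have a castle with base $b$. If $u,v$ are unitaries and $v^*u\al(v)-1\in bMb$, then $\Ad u\circ\al$ has a castle with the same heights.
\end{lemma}

\begin{proof}
Put $w=v^*u\al(v)$. Every level other than a base is orthogonal to $b$, and so is fixed by $\Ad w$. Hence the given castle is also a castle for $\Ad w\circ\al$. Finally, $\Ad u\circ\al=\Ad v\circ(\Ad w\circ\al)\circ\Ad v^*$.
\end{proof}

To solve the linearized equation we move elements along their orbits. For $x\in M$ and $k\in\ZZ$ we have
\begin{equation}\label{shift}
x=\al^k(x)+y-\al(y),\qquad
y=\begin{cases}\sum_{0\le j<k}\al^j(x),& k\ge0,\\ -\sum_{k\le j<0}\al^j(x),&k<0.\end{cases}
\end{equation}

\section{Cocycles and cyclic towers}\label{cocycles}

We begin with a quantitative form of the inverse function theorem.

\begin{proposition}\label{inverse}
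Let $\be$ be an automorphism of $M$, $b$ a projection and $C\ge1$. Suppose that there are real-linear maps $\Phi,\Psi$ on $M_{sa}$ with $\|\Phi\|+2\|\Psi\|\le C$ and
\begin{equation}\label{linear}
x=\Phi x+\Psi x-\be(\Psi x),\qquad \Phi x\in bMb,\qquad x\in M_{sa}.
\end{equation}
Then for every unitary $u$ with $\|u-1\|\le 1/(8C^2)$ there is a unitary $v$ such that $w=v^*u\be(v)$ satisfies
$$
w-1\in bMb\qquad\text{and}\qquad \|v-1\|,\ \|w-1\|\le2C\|u-1\|.
$$
\end{proposition}

\begin{proof}
Let $E(x)=e^{i\Psi x}e^{i\Phi x}e^{-i\be(\Psi x)}$ and $r=2\|u-1\|\le1/(4C^2)$. The power series of $E$ begins with $1+ix$. On the ball $\|x\|\le r$ of $M_{sa}$ its term of degree $k$ has Lipschitz constant at most $kC^kr^{k-1}/k!$. So $E(x)-1-ix$ has Lipschitz constant at most $C(e^{Cr}-1)\le1/2$ there. It follows that
$$
x\mapsto x+\Im u-\Im E(x)
$$
is a strict contraction of this ball into itself. At its fixed point, $\Im E(x)=\Im u$. Both unitaries lie within $1/4$ of $1$, so they have positive real parts, and therefore $E(x)=u$. Take $v=e^{i\Psi x}$, so that $w=e^{i\Phi x}$.
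\end{proof}

To apply this we need errors that are small in norm. The following lemma converts an error with small support into such an error. Its proof combines the averaging of partial isometries along a tower, as in \cite{Kishimoto}, with a cyclic shift along a discretized homotopy, as in \cite{Dadarlat}.

\begin{lemma}\label{ladder}
Let $\be$ be an automorphism of $M$, $q$ a projection and $u$ a unitary with $u-1\in qMq$. Let $L\in\NN$, $m=2L^3$, and
$$
f=\bigvee_{0\le j<m}\be^{-j}(q),\qquad g=\bigvee_{|j|<m}\be^j(q).
$$
Suppose that there are projections $s_1,\dots,s_L$, each equivalent to $f$, such that the projections $\be^j(s_l)$, $0\le j<m$, $1\le l\le L$, are orthogonal to one another and to $g$. Then $\|v^*u\be(v)-1\|\le5\pi/L$ for some unitary $v$.
\end{lemma}

\begin{proof}
Write $u=e^{ih}$ with $h=h^*\in qMq$, $\|h\|\le\pi$, and put $u_l=e^{ilh/L}$ for $0\le l\le L$. For $l\ge1$ choose a partial isometry $w_l$ from $f$ onto $s_l$, and set
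$$
\Gamma_l(x)=\be(x)u_l^*,\qquad V_l=\frac1{\sqrt m}\sum_{j=0}^{m-1}\Gamma_l^j(w_l).
$$
For $0\le j<m$ the projection $\be^j(f)$ lies between $q$ and $g$, and in particular commutes with $u_l$. Hence $\Gamma_l^j(w_l)$ is a partial isometry from $\be^j(f)$ onto $\be^j(s_l)$. Put $c=m^{-1}\sum_{j=0}^{m-1}\be^j(f)$ and $V_0=c^{1/2}$. Then $cq=q$, and for $0\le k,l\le L$, $k\ne l$,
$$
V_l^*V_l=c,\qquad V_k^*V_l=0,\qquad \|\be(V_l)-V_lu_l\|\le2/\sqrt m .
$$
The last estimate follows by telescoping if $l\ge1$, and from $\|\be(c)-c\|\le1/m$ if $l=0$. Thus the row $W=(V_0,\dots,V_L)$ and the matrix $\Delta={\rm diag}(u_0,\dots,u_L)$ satisfy $\|W\|\le1$ and $\|\be(W)-W\Delta\|\le2/L$.

Let $\Pi$ be the scalar matrix of the permutation $l\mapsto l+1$ modulo $L+1$, and write $\Pi=e^{ix}$ with $x=x^*$, $\|x\|\le\pi$. Put
$$
X=WxW^*,\qquad X'=W\Delta x\Delta^*W^*,\qquad v=e^{iX}.
$$
Then $\|\be(v)-e^{iX'}\|\le\|\be(X)-X'\|\le4\pi/L$. The row $W_0=Wq$ is a partial isometry; let $Q=W_0W_0^*$. Since $\Delta$ commutes with $q$ and is the identity on $1-q$, the elements $X$ and $X'$ commute with $Q$ and agree on $1-Q$. Since $V_0q=q$, we also have $u=1-Q+W_0\,{\rm diag}(u_L,1,\dots,1)W_0^*$. Therefore
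\begin{align*}
v^*ue^{iX'}&=1-Q+W_0\,\Pi^*{\rm diag}(u_L,u_1,\dots,u_L)\,\Pi\,\Delta^*W_0^*\\
&=1-Q+W_0\,{\rm diag}(u_1,\dots,u_1,1)W_0^*,
\end{align*}
which lies within $\pi/L$ of $1$.
\end{proof}

\begin{proposition}\label{cyclic}
Let $M$ be $\sigma$-finite and either of type ${\rm II}_1$ or properly infinite. Let $\theta$ be aperiodic and fix the centre pointwise. Then for all $N\in\NN$ and $\e>0$ we have $\theta=\Ad u\circ\al$, where $\|u-1\|\le\e$ and $\al$ has a cyclic tower of height $N$. In the properly infinite case the levels can be taken equivalent to $1$.
\end{proposition}

\begin{proof}
Choose $L$ with $5\pi/L\le\e/2$, let $m=2L^3$, and let $K\ge(L+2)m$ be a multiple of $N$. It suffices to write $\theta=\Ad u\circ\be$, where $\be$ has a cyclic tower $(e_j)$ of height $K$ and $u$ lies within $\e/2$ of a unitary $u'$ to which Lemma \ref{ladder} applies. Indeed, $u''=v^*u\be(v)$ then lies within $\e$ of $1$, and
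$$
\theta=\Ad(vu''v^*)\circ\al,\qquad \al=\Ad v\circ\be\circ\Ad v^*.
$$
Grouping the projections $ve_jv^*$ by residues modulo $N$ gives the required tower.
\smallskip

\emph{Type ${\rm II}_1$.} By a maximality argument it is enough to obtain the conclusion on a nonzero central summand. Fix a faithful normal tracial state $\tau$. It is $\theta$-invariant, since $\tau=\tau\circ\Tr$. Apply (C2) with height $K$ and a small error. As $\Tr\circ\theta=\Tr$, the centre-valued traces of the resulting projections are close to $1/K$ in $\|\cdot\|_2$. Removing the excess from each of them and redistributing it, we get a partition $(e_j)$ with $\Tr(e_j)=1/K$ and with $\|\theta(e_j)-e_{j+1}\|_2$ as small as we wish.

Extend the polar part of $\theta(e_j)e_{j+1}$ to a partial isometry from $e_{j+1}$ onto $\theta(e_j)$, and let $u$ be the sum of these extensions. Then $(e_j)$ is a cyclic tower for $\be=\Ad u^*\circ\theta$. The contraction $a=\sum_j\theta(e_j)e_{j+1}$ equals $u|a|$, so
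$$
\|u-1\|_2\le\|1-a^*a\|_2+\|a-1\|_2\le3\|a-1\|_2,
$$
and this is arbitrarily small. Let $q$ be the spectral projection of $u$ for $\{z:|z-1|>\e/2\}$, and let $u'=uq+1-q$. We may assume that $\tau(q)\le1/(2K^2)$. After passing to a nonzero central summand, $\Tr(q)\le1/(2K^2)$.

Let $f,g$ be as in Lemma \ref{ladder}. The projection $g'=\bigvee_{0\le j<Lm}\be^{-j}(g)$ is a supremum of at most $K$ translates of $q$. Hence
$$
\Tr(e_0\wedge(1-g'))\ge1/(2K)\ge\Tr(f).
$$
Choose $s\le e_0\wedge(1-g')$ with $s\sim f$. Then the lemma applies with $s_l=\be^{(l-1)m}(s)$.
\smallskip

\emph{Properly infinite type.} Let $\sigma>0$. Take a maximal family of nonzero projections $(t_\iota)$ such that $\|t_\iota\theta^j(t_\iota)\|\le\sigma$ for $1\le j\le K$, and $t_\iota\theta^j(t_{\iota'})=0$ for $\iota\ne\iota'$, $|j|\le K$. Its sum $s$ satisfies $\|s\theta^j(s)\|\le\sigma$ for $1\le j\le K$. By maximality and (C1), applied successively to $\theta,\dots,\theta^K$, we have $\bigvee_{|j|\le K}\theta^j(s)=1$. If $z$ is a central projection and $zs$ is finite, then $z=\bigvee_{|j|\le K}\theta^j(zs)$ is finite, so $z=0$. Since $M$ is $\sigma$-finite, it follows that $s\sim1$.

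If $\sigma$ is small, the usual norm perturbation of finite families of projections gives mutually orthogonal projections $e_j'$ close to $\theta^j(s)$, $0\le j<K$, and a unitary $u_0$ with $\|u_0-1\|\le\e/2$, such that $\theta'=\Ad u_0^*\circ\theta$ maps $e'_j$ to $e'_{j+1}$ for $j\le K-2$. Put $e_j=e_j'$ for $j\le K-2$, and $e_{K-1}=1-\sum_{j\le K-2}e_j$. All $e_j$ are equivalent to $1$, and
$$
\theta'(e_{K-2})+\theta'(e_{K-1})=e_{K-1}+e_0=:q.
$$
So there is a unitary $u'\in1+qMq$ such that $(e_j)$ is a cyclic tower for $\be=\Ad u'^*\circ\theta'$. Take $u=u_0u'$. Here $f\sim1$ and $g=\sum_{-m\le j<m}e_j$, and Lemma \ref{ladder} applies with $s_l=e_{lm}$.
\end{proof}

In the finite case we can also go in the opposite direction: a small error can be given small rank at a polynomial cost in norm.

\begin{corollary}\label{concentrate}
Let $M$ be $\sigma$-finite of type ${\rm II}_1$, and let $\be$ be aperiodic and fix the centre pointwise. If $k\in\NN$ and $g$ is a unitary with $\|g-1\|\le1/(288k^{12})$, then there is a unitary $v$ such that $g'=v^*g\be(v)$ satisfies
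$$
\rho(g'-1)\le2/k\qquad\text{and}\qquad\|v-1\|,\ \|g'-1\|\le12k^6\|g-1\|.
$$
\end{corollary}

\begin{proof}
Let $K=k^2$. By Proposition \ref{cyclic}, some inner perturbation $\al$ of $\be$ with $\|\al-\be\|\le1/(2K^3)$ has a cyclic tower $(e_j)$ of height $K$. Let $b$ be the sum of the $e_j$ over $j\in\{0,1,\dots,k-1\}\cup k\ZZ$, taken modulo $K$. Then $\Tr(b)\le2/k$. Every residue is a difference of two such indices, so each space $e_iMe_j$ is mapped into $bMb$ by one of $\al^0,\dots,\al^{K-1}$.

Applying \eqref{shift} to the $K^2$ entries $e_ixe_j$ and taking real parts, we obtain \eqref{linear} for $\al$, with $\|\Phi\|\le K^2$ and $\|\Psi\|\le K^3$. The map $\Lambda=\Phi+\Psi-\be\Psi$ lies within $1/2$ of the identity, and $\Phi\Lambda^{-1}$, $\Psi\Lambda^{-1}$ satisfy \eqref{linear} for $\be$. Now use Proposition \ref{inverse} with $C=6k^6$.
\end{proof}

\section{Adjustable castles and infinite algebras}\label{castles}

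In a castle whose heights are at least $n$, two levels of a cyclic tower at distance less than $n$ cannot both lie in the base. So the last proof cannot move the entries near the diagonal into the base of such a castle. To reach some of these entries we let a few bases depend on projections, which will serve as parameters. The positions of the bases are fixed by the next lemma. Its part (c) is needed only in Section \ref{finite}.

\begin{lemma}\label{layout}
Let $n\ge2$ and $J\in\NN$. There are $N\in\NN$, a set of integers $D\subset[2n,N-2n]$, and distinct integers $c(i,t)$, $1\le i\le J$, $0<|t|<n$, with the following properties.
\begin{itemize}
\item[(a)] The points of $D$ are at least $n$ apart. Each $c(i,t)$ is the midpoint of two consecutive points of $D$ which are $4n$ apart.
\item[(b)] Every residue modulo $N$ other than $\pm1,\dots,\pm(n-1)$ is a difference of two points of $D$.
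\item[(c)] For $1\le t<n$ there are integers $\lambda_t,\mu_t$ such that $D$ contains
$$
\lambda_t+\{2n,4n,6n,8n\}\quad\text{and}\quad\mu_t+\{2n,4n+t,6n,8n+t\}.
$$
All the intervals $[\lambda_t,\lambda_t+10n]$ and $[\mu_t,\mu_t+10n]$ are disjoint and lie in $[0,N-1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the following blocks: a copy of $\{0,4n\}$ for each pair $(i,t)$, the four-point sets in (c), the sets $\{0,d\}$ for $n\le d<n(n+1)$, and the set
$$
\{-a(n+1):1\le a\le n\}\cup\{jn:0\le j\le m\}.
$$
Place translates of them one after another, leaving gaps of length $20n$ between them and at both ends of $[0,N]$, and let $D$ be their union. The differences of the last block include all integers from $n(n+1)$ to $mn$. Since $N-mn$ does not depend on $m$, we have $mn\ge N/2$ for large $m$, and (b) follows.
\end{proof}

Fix such data. Let $\al$ have a cyclic tower $(e_j)$ of height $N$, and write $e=e_0$. For a tuple $F=(F_1,\dots,F_J)$ of subprojections of $e$, not necessarily commuting, define
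$$
b(F)=\sum_{j\in D}e_j+\sum_{i=1}^J\ \sum_{0<|t|<n}\Bigl(\al^{c(i,t)}(e-F_i)+\al^{c(i,t)+t}(F_i)\Bigr).
$$
This is the base of a castle for $\al$ with all heights at least $n$. Indeed, first cut the cyclic tower at the points of $D$. Then split the segment with midpoint $c(i,t)$ into the two towers formed by the translates of $e-F_i$ and of $F_i$, and cut these at $c(i,t)$ and $c(i,t)+t$ respectively.

Let $0\le j,k<N$. We call $x\in e_kMe_j$ a \emph{near entry} if $k-j\equiv t \pmod N$ for some $t$ with $0<|t|<n$, and a \emph{far entry} otherwise. (Thus diagonal entries count as far.) By (b),
\begin{equation}\label{far}
\text{for a far entry,}\quad \al^{k'-k}(x)\in b(F)Mb(F)\quad\text{for some }k'=k'(j,k)\in D.
\end{equation}
For a near entry, $\al^{-j}(x)$ belongs to $X_t:=e_tMe$. For $A\in eMe$ and $x\in X_t$ put
$$
[A,x]_t=\al^t(A)x-xA .
$$
The commutators with the $F_i$ can be moved into the base. Namely, $[F_i,x]_t=x'-x''$, where $x'=\al^t(F_i)x(e-F_i)$ and $x''=\al^t(e-F_i)xF_i$, and
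\begin{equation}\label{near}
\al^{c(i,t)}(x'),\ \ \al^{c(i,-t)-t}(x'')\ \in\ b(F)Mb(F).
\end{equation}

\begin{theorem}\label{infinite}
For every $n\ge2$ there are $N\in\NN$ and $\de>0$ with the following property. If an automorphism $\al$ of a von Neumann algebra has a cyclic tower of height $N$ with properly infinite levels, and $u$ is a unitary with $\|u-1\|\le\de$, then $\Ad u\circ\al$ has a castle with all heights at least $n$.
\end{theorem}

\begin{proof}
Fix isometries $S_1,S_2\in B(\ell^2)$ with orthogonal ranges. Every operator on $\ell^2$ is a finite linear combination of projections \cite{PT}. So $S_1^*$ and $S_2^*$ lie in the span of some projections $F_1,\dots,F_J$. Take $N$ from Lemma \ref{layout}, and embed $B(\ell^2)$ unitally in $eMe$.

We use a familiar device for producing commutators, cf.\ \cite{Pop}. On $X_t$, the map $\Theta x=\frac12\sum_{l=1}^2\al^t(S_l)xS_l^*$ has norm at most $1/2$, and
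$$
x-\Theta x=\frac12\sum_{l=1}^2\,[S_l^*,\al^t(S_l)x]_t .
$$
Inverting $1-\Theta$, we get $x=\sum_{i=1}^J[F_i,L_ix]_t$ for all $x\in X_t$, where the $L_i$ are linear maps on $X_t$ bounded by an absolute constant. Now \eqref{shift}, \eqref{far} and \eqref{near}, applied entry by entry, give \eqref{linear} for $\al$ and $b(F)$ after taking real parts. The bound $C$ depends only on $n$. It remains to apply Proposition \ref{inverse} and Lemma \ref{base}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $U$ has spectrum $\TT$. Take $N$ and $\de$ from Theorem \ref{infinite} for heights at least $(n+1)^2$. By the Weyl--von Neumann--Berg theorem, any two unitaries with spectrum $\TT$ on a separable space are approximately unitarily equivalent \cite[Section II.4]{Davidson}. Hence $U=uV$, where $\|u-1\|\le\de$ and $V$ is a bilateral shift. Grouping its basis vectors by residues modulo $N$ gives a cyclic tower of infinite rank projections for $\Ad V$. So $\Ad U$ has a castle with heights at least $(n+1)^2$. Cut its towers into pieces of heights $n$ and $n+1$, and let $E$ and $F$ be the ranges of the sums of the corresponding bases.

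Conversely, the decompositions give nonzero orthogonal orbit segments of every length, and Arveson's theorem applies.
\end{proof}

\section{Quadratic corrections in finite algebras}\label{finite}

In this section $M$ is $\sigma$-finite of type ${\rm II}_1$. We fix $n\ge2$ and use the notation of Section \ref{castles} with $J=4n-2$. The automorphism $\al$ is aperiodic, fixes the centre pointwise and has a cyclic tower of height $N$. For $x\in eMe$ we write
$$
\widehat x=\sum_{j=0}^{N-1}\al^j(x).
$$

A given element of $X_t$ is still close to a sum of commutators, provided that we may choose the projections after seeing it.

\begin{lemma}\label{commutators}
Let $0\ne r\le e$ be a projection, $1\le t<n$, $x\in\al^t(r)Mr$ and $\sigma>0$. Then there are projections $f_1,\dots,f_4\le r$ and elements $x_1,\dots,x_4\in\al^t(r)Mr$ with $\|x_i\|\le\|x\|$ such that
$$
\Bigl\|x-\sum_{i=1}^4[f_i,x_i]_t\Bigr\|\le\sigma .
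$$
\end{lemma}

\begin{proof}
Since $r\sim\al^t(r)$, the element $x$ is a linear combination of four partial isometries from $r$ onto $\al^t(r)$, with coefficients of modulus at most $\|x\|$. Let $U$ be one of them. It extends to a unitary of $M$, so $\gamma(y)=U^*\al^t(y)U$ is an aperiodic automorphism of $rMr$ fixing the centre pointwise. Proposition \ref{cyclic}, with height $2$, gives a projection $f\le r$ with $\gamma(f)$ arbitrarily close to $r-f$. Then
$$
[f,U(r-2f)]_t=U\gamma(f)(r-2f)+Uf
$$
is arbitrarily close to $U$.
\end{proof}

We shall build the tuple $F$ gradually, on orthogonal projections $r_1,r_2,\dots\le e$. The projections $F_3,\dots,F_J$ will come from Lemma \ref{commutators}. The angle between $F_1$ and $F_2$ will distinguish the $r_l$ from one another, which allows us to remove the interaction of a new correction with the earlier ones. Put $\kappa_l=\frac12+2^{-l}$ for $l\in\NN$.

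A \emph{stage of order} $k\ge0$ consists of a projection $p\le e$, projections $F_1,\dots,F_J\le p$, mutually orthogonal projections $r_1,\dots,r_k\le p$, and a unitary $w$, such that
\begin{equation}\label{stage}
(F_1-F_2)^2=\sum_{l=1}^k\kappa_lr_l,\qquad w-1\in\widehat pM\widehat p\,\cap\, b(F)Mb(F).
\end{equation}
Its \emph{size} is
$$
\nu=\|w-1\|+\sum_{l=1}^k2^l\|(w-1)\widehat{r_l}\|.
$$
The next proposition is the main step of the paper.

\begin{proposition}\label{step}
There is a constant $C$, depending only on $n$, with the following property. Let $0<\e,\eta\le1/C$ and $0<\de\le\e^2$. Suppose that we are given a stage of order $k$ with $\nu\le\e$ and $\Tr(p)\le1/(2N)$, and a unitary $g$ with
$$
\|g-1\|\le\de,\qquad\rho(g-1)\le\eta .
$$
Then there are a stage of order $k+1$, with data $p'$, $F_i'\ge F_i$, $w'$ and size $\nu'$, and unitaries $v,g'$ such that $v^*gw\al(v)=g'w'$ and
\begin{gather*}
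\|g'-1\|\le C\e\de,\qquad\rho(g'-1)\le C\eta,\qquad\Tr(p')\le\Tr(p)+C\eta,\\
\|v-1\|,\ \|w'-w\|\le C\sqrt\de,\qquad\nu'\le\nu+2^{k+2}C\sqrt\de .
\end{gather*}
\end{proposition}

\begin{proof}
The constants in $O(\cdot)$ depend only on $n$, and $C\ge2N^2$ is chosen at the end, large compared with them. Applied to an element of $M$, the symbol $O(\cdot)$ refers to its norm. Put $\be=\Ad w\circ\al$, so that $\|\be-\al\|\le2\e$. Write $g=e^{ih}$ with $h=h^*$, $\|h\|\le2\de$ and $\rho(h)\le\eta$. For $x\in M$ and $1\le t<n$ let
$$
\pi_t(x)=\sum_{j=0}^{N-1}\al^{-j}(e_{j+t}xe_j)\in X_t .
$$
Since $\Tr(e-p)\ge1/(2N)$, we can choose a projection $r=r_{k+1}\le e-p$ with $\Tr(r)=N\eta$. Put
$$
R=\sum_{j=n}^{N-n}\al^j(r),\qquad R_0=\sum_{j=n}^{N-n-1}\al^j(r).
$$

\emph{Step 1: a perturbation of size $\sqrt\de$.}
Let $1\le t<n$ and $x_t=\al^{\mu_t}(\pi_t(h))$. As $\rho(x_t)\le N\eta$, there is a partial isometry $s_t$ from the right support of $x_t$ into $\al^{\lambda_t}(r)$. Put
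$$
\xi_t=-i\de^{1/2}s_t\in\al^{\lambda_t}(r)Me_{\mu_t},\qquad
\zeta_t=\de^{-1/2}s_tx_t^*\in\al^{\lambda_t}(r)Me_{\mu_t+t}.
$$
Both elements are $O(\sqrt\de)$, and $\zeta_t^*\xi_t=-ix_t$. Define
$$
Y_0=\sum_{t=1}^{n-1}\Bigl(\sum_{j=2n}^{6n-1}\al^j(\xi_t)+\sum_{j=4n}^{8n-1}\al^j(\zeta_t)\Bigr)\in R_0M,\qquad y_0=Y_0+Y_0^*.
$$
The sum $\al(Y_0)-Y_0$ telescopes, and Lemma \ref{layout}(c) shows that
\begin{equation}\label{Y0}
\al(Y_0)-Y_0\in\sum_{j,j'\in D}e_jMe_{j'} .
\end{equation}
The left supports of $Y_0$ and $\al(Y_0)$ lie on levels in the intervals $[\lambda_t,\lambda_t+10n]$, and their right supports on levels in the intervals $[\mu_t,\mu_t+10n]$. Hence $Y_0\al(Y_0)=\al(Y_0)Y_0=0$, and the ordinary commutator of $y_0$ and $\al(y_0)$ satisfies
\begin{equation}\label{area}
\frac1{2i}[y_0,\al(y_0)]=\Im\bigl(Y_0^*\al(Y_0)\bigr)+h',\qquad h':=\Im\bigl(Y_0\al(Y_0)^*\bigr)\in RMR.
\end{equation}
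Write the $t$-th summand of $Y_0$ as $\sum_j\al^j(z_j)$, where $z_j$ takes successively the values $0,\xi_t,\xi_t+\zeta_t,\zeta_t,0$. Its contribution to $Y_0^*\al(Y_0)$ is $\sum_j\al^j(z_j^*z_{j-1})$, and there are no cross terms between different $t$. The terms with $j\ne4n,6n$ are self-adjoint. Thus
\begin{equation}\label{cancel}
\Im\bigl(Y_0^*\al(Y_0)\bigr)=-\frac12\sum_{t=1}^{n-1}(\al^{4n}+\al^{6n})(x_t+x_t^*).
\end{equation}

\emph{Step 2: the new base.}
We have $\pi_t(h')\in\al^t(r)Mr$ and $\pi_t(h')=O(\de)$. Apply Lemma \ref{commutators} to these $n-1$ elements with $\sigma=\e\de$, and call the resulting projections $f_3,\dots,f_J$. In a unital copy of the $2\times2$ matrices in $rMr$ choose projections $f_1,f_2$ with $(f_1-f_2)^2=\kappa_{k+1}r$. Put
$$
F_i'=F_i+f_i,\qquad b=b(F').
$$
Since $r\perp p$, the first condition in \eqref{stage} holds for $F'$ and $k+1$. The projection $\widehat p$ commutes with $b$ and $b(F)$, and $\widehat p\,b=\widehat p\,b(F)$. So we still have $w-1\in bMb$.

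Write $x\equiv x'$ if $x-x'=a+y-\al(y)+O(\e\de)$, where $a\in bMb$ and both $a$ and $y$ have norm $O(\de)$ and rank $O(\eta)$. By \eqref{shift} and \eqref{far},
$$
h\equiv\sum_{t=1}^{n-1}\bigl(\pi_t(h)+\pi_t(h)^*\bigr),
$$
and the same holds for $h'$. By \eqref{cancel} and \eqref{shift}, it follows that $h+\Im(Y_0^*\al(Y_0))\equiv0$. On $\al^t(r)Mr$ we have $[f_i,\cdot\,]_t=[F_i',\cdot\,]_t$, so $h'\equiv0$ by the choice of the $f_i$ and \eqref{near}. Using \eqref{area} and taking real parts, we obtain self-adjoint elements $a_2\in bMb$ and $y_2$, of norm $O(\de)$ and rank $O(\eta)$, with
\begin{equation}\label{second}
h+\frac1{2i}[y_0,\al(y_0)]=a_2+y_2-\al(y_2)+O(\e\de).
\end{equation}

\emph{Step 3: the interaction with $w$.}
Replacing $\al$ by $\be$ in \eqref{Y0} creates an error $O(\e\sqrt\de)$. This may be much larger than $\de$, so we have to remove it exactly.

Let $G$ be the inverse of $\kappa_{k+1}p-\sum_{l\le k}\kappa_lr_l$ in $pMp$. Since $\kappa_{k+1}>1/2$ and $\kappa_l-\kappa_{k+1}\ge2^{-l-1}$ for $l\le k$, we have
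\begin{equation}\label{weight}
\|(w^*-1)\widehat G\|\le2\nu\le2\e .
\end{equation}
We claim that there is a linear map $S:RM\widehat p\to R_0M$ such that
\begin{equation}\label{S}
z+\al(Sz)-Sz\in bMb,\qquad\|Sz\|=O\bigl(\|z\|+\|z\widehat G\|\bigr).
\end{equation}

We define $S$ on each entry $e_{j'}ze_j$, where $n\le j'\le N-n$ and $0\le j<N$. For a far entry, use \eqref{far} and \eqref{shift}. For a near entry we have $j'=j+t$ with $0<|t|<n$, and the entry equals $\al^j(x)$ with $x\in\al^t(r)Mp$. Let $B=F_1'-F_2'$. Then
$$
x=[B^2,xG]_t=[F_1',\tilde x]_t-[F_2',\tilde x]_t,\qquad \tilde x=\al^t(B)xG+xGB,
$$
and $\|\tilde x\|\le2\|xG\|\le2\|z\widehat G\|$. By \eqref{near}, the entry is a sum of four terms, each of which is moved into $bMb$ by a power of $\al$. Apply \eqref{shift} to each term with this power.

Since $F_1'$ and $F_2'$ commute with $r$, all these terms have left support under $\al^{j'}(r)$. In both the far and the near case, the shift moves $\al^{j'}(r)$ to $\al^{j''}(r)$ for some $j''\in[n,N-n]$. So the element $y$ in \eqref{shift} belongs to $R_0M$, and the claim is proved.

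By \eqref{weight} and \eqref{S}, the operator $Y\mapsto S(\al(Y)(w^*-1))$ on $R_0M$ has norm $O(\e)$, which is at most $1/2$ if $C$ is large. Hence there is $Y\in R_0M$ with
$$
Y=Y_0+Sz,\qquad z=\al(Y)(w^*-1),\qquad Y-Y_0=O(\e\sqrt\de).
$$
As $wR=R$, we have $\be(Y)=\al(Y)+z$. By \eqref{Y0} and \eqref{S},
$$
\be(Y)-Y=\bigl(\al(Y_0)-Y_0\bigr)+\bigl(z+\al(Sz)-Sz\bigr)\in bMb .
$$
Put $y_1=Y+Y^*$ and $a_1=\be(y_1)-y_1\in bMb$. These elements have norm $O(\sqrt\de)$. They have rank $O(\eta)$, because $Y=R_0Y$. Moreover,
\begin{equation}\label{compare}
[y_1,a_1]=[y_0,\al(y_0)]+O(\e\de).
\end{equation}

\emph{Step 4: the new error.}
Let $y=y_1+y_2$ and $a=a_1+a_2$, and set
$$
v=e^{iy},\qquad w'=e^{ia}w,\qquad g'=e^{-iy}e^{ih}e^{i\be(y)}e^{-ia}.
$$
Then $v^*gw\al(v)=v^*g\be(v)w=g'w'$. Expanding the exponentials gives
$$
e^{-iy_1}e^{i(y_1+a_1)}e^{-ia_1}=1+\tfrac12[y_1,a_1]+O(\de^{3/2}).
$$
Since $h,y_2,a_2=O(\de)$, it follows that
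$$
g'-1=i\Bigl(h+\frac1{2i}[y_1,a_1]-a_2-y_2+\be(y_2)\Bigr)+O(\de^{3/2}).
$$
This is $O(\e\de)$ by \eqref{second}, \eqref{compare}, and the bounds $\|\be-\al\|\le2\e$ and $\de\le\e^2$. Also $\rho(g'-1)=O(\eta)$, and $v-1$ and $w'-w$ are $O(\sqrt\de)$.

Finally, let $p'$ be the supremum of $p$, $r$ and the left supports of the elements $\al^{-j}(e_ja)$, $0\le j<N$. Then $\Tr(p')\le\Tr(p)+O(\eta)$. Since $a$ is self-adjoint, $a\in\widehat{p'}M\widehat{p'}$, so \eqref{stage} holds for the new data. As $(w-1)\widehat r=0$, we have $\nu'\le\nu+2^{k+2}\|w'-w\|$.
\end{proof}

Each application of Proposition \ref{step} increases the rank of the error, but the gain in norm is large enough to pay for an occasional use of Corollary \ref{concentrate}.

\begin{theorem}\label{finitecase}
Let $M$ be $\sigma$-finite of type ${\rm II}_1$, and let $\theta$ be aperiodic and fix the centre pointwise. Then for every $n\ge2$ the automorphism $\theta$ has a castle with all heights at least $n$.
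\end{theorem}

\begin{proof}
Enlarge the constant of Proposition \ref{step} to an integer $C\ge\max(200,8N)$, and put
$$
\e=C^{-100},\qquad d_m=C^{-300-85m(m-1)/2},\quad m\in\NN .
$$
By Proposition \ref{cyclic}, $\theta=\Ad u\circ\al$, where $\|u-1\|\le d_1$ and $\al$ is as at the beginning of this section. We start with $g=u$ and with the stage of order $0$ given by $p=F_i=0$ and $w=1$. Each operation below replaces $gw$ by $v^*gw\al(v)$ for some unitary $v$.

We proceed in rounds. At the beginning of round $m$ we shall have $\|g-1\|\le d_m\le C^{-27m}$. First apply Corollary \ref{concentrate} to $g$, with $\be=\Ad w\circ\al$ and $k=2C^{2m}$. This does not change the stage, and it gives $\|v-1\|\le C^{14m}d_m$ and a new $g$ with
$$
\|g-1\|\le C^{14m}d_m,\qquad\rho(g-1)\le C^{-2m}.
$$
Then apply Proposition \ref{step} $m$ times. The $i$-th application has the overall number $l=m(m-1)/2+i$ and uses
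$$
\de_l=C^{14m-99(i-1)}d_m\le C^{-285-l},\qquad\eta_l=C^{i-1-2m}.
$$
At the end of the round, $\|g-1\|\le C^{-85m}d_m=d_{m+1}$. The hypotheses of the proposition hold at every step. Indeed, $\de_l\le\e^2$ and $\eta_l\le1/C$, and at all times
$$
\Tr(p)\le\sum_{m\ge1}\sum_{i=1}^mC^{i-2m}\le\frac4C\le\frac1{2N},\qquad
\nu\le\sum_{l\ge1}2^{l+1}C\sqrt{\de_l}\le\e .
$$

The numbers $\|v-1\|$ and $\|w'-w\|$ are summable over the whole construction. So the ordered products of the unitaries $v$ converge in norm to a unitary $V$, and the unitaries $w$ converge in norm to a unitary $w_\infty$. Since $g\to1$, we get $V^*u\al(V)=w_\infty$. The projections $F_i$ increase to projections $F_i^\infty$, so that $b(F)\to b(F^\infty)$ strongly. Passing to the limit in \eqref{stage} gives
$$
w_\infty-1\in b(F^\infty)Mb(F^\infty),
$$
and Lemma \ref{base} completes the proof.
\end{proof}

\section{Towers in arbitrary von Neumann algebras}

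It remains to deal with the action on the centre and to cut tall towers into short ones.

\begin{proof}[Proof of Theorem \ref{main1}]
(i)$\Rightarrow$(ii): Inner perturbations of $\theta$ are aperiodic, so we may take $\gamma=\theta$. Choose $n\ge2$ such that every integer $h\ge n$ is a combination of $h_1,\dots,h_k$ with nonnegative integer coefficients. A castle with heights at least $n$ can be cut into towers of heights $h_1,\dots,h_k$, and any number of mutually orthogonal towers of the same height can be merged into one. By a maximality argument, it is therefore enough to find a castle with heights at least $n$ in some nonzero invariant corner of $M$. The supremum of the translates of a $\sigma$-finite projection is invariant and $\sigma$-finite, so we may assume that $M$ is $\sigma$-finite.

Say that $j\in\NN$ is a period if $\theta^j$ fixes all central subprojections of some nonzero central projection. If $j$ is not a period, then every nonzero central projection dominates a nonzero central projection orthogonal to its image under $\theta^j$. Indeed, it dominates a central $z$ with $\theta^j(z)\ne z$, and one of the two projections $z(1-\theta^{\pm j}(z))$ will do.

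Suppose first that there are no periods. Let $z$ be a maximal central projection with $z\theta^j(z)=0$ for $0<j<n$. By the preceding remark, $\bigvee_{|j|<n}\theta^j(z)=1$. As in the commutative theory, the first return projections
$$
z\,\theta^{-h}(z)\prod_{0<j<h}\bigl(1-\theta^{-j}(z)\bigr),\qquad n\le h<2n,
$$
are then the bases of towers of heights $h$ which form a castle.

Otherwise, let $d$ be the least period and $z$ a corresponding central projection. Shrinking $z$, we may assume that $z,\theta(z),\dots,\theta^{d-1}(z)$ are mutually orthogonal, and that $Mz$ is finite or properly infinite. The restriction of $\theta^d$ to $Mz$ is aperiodic and fixes the centre pointwise. In particular, $Mz$ has no type I summand. This restriction has a castle with heights at least $n$, by Theorem \ref{finitecase} in the finite case, and by Proposition \ref{cyclic} and Theorem \ref{infinite} in the properly infinite case. The same bases, with the heights multiplied by $d$, give a castle for $\theta$ under the invariant projection $\sum_{j=0}^{d-1}\theta^j(z)$.
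\smallskip

(ii)$\Rightarrow$(i): Suppose that $\theta^d$ is not properly outer for some $d\in\NN$. The largest central projection on which it is inner is nonzero and $\theta$-invariant. Restricting to it, we may assume that $\theta^d=\Ad U$. Each $\theta^j(U)$ also implements $\theta^d$, and so is a central multiple of $U$. Moreover, $\theta^d(U)=U$. Hence $W=U\theta(U)\cdots\theta^{d-1}(U)$ is fixed by $\theta$ and implements $\theta^{d^2}$. Let $u$ be a Borel function of $W$ with $u^{d^2}=W^*$. Then $(\Ad u\circ\theta)^{d^2}$ is the identity, so (ii) fails for the heights $d^2+1$ and $d^2+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) Take a castle with all heights greater than $n/\e$. Consider one of its towers, of height $an+c$ with $0\le c<n$. The $a+1$ sets of levels $[jn,jn+c)$, $0\le j\le a$, are disjoint. So one of them carries at most the fraction $1/(a+1)<\e$ of the $\varphi$-mass of the tower. Discard it, and cut the rest into towers of height $n$. Do this for every tower, and let $p$ be the sum of all the resulting bases.

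(b) Let $z$ be the central support of a minimal projection. Then $Mz$ is a type I factor, so by aperiodicity the translates of $z$ are mutually orthogonal, and $\varphi(z)=0$. Thus $\varphi$ is carried by the diffuse summand of $M$, and every projection can be split into finitely many parts with prescribed proportions of its $\varphi$-mass.

Let $\omega$ be the prescribed probability vector. A representation $h=\sum_i m_ih_i$ with integers $m_i\ge0$ defines the probability vector $(m_ih_i/h)_i$. Each vertex of the simplex lies within $O(1/h)$ of such a vector. So for large $h$ the interior point $\omega$ is a convex combination of such vectors. Take a castle whose heights are all this large. Split the base of each tower according to the coefficients of the convex combination, and cut each part according to the corresponding representation of its height.
\end{proof}

We end with a noncommutative form of Kat\v etov's three-set lemma for maps without fixed points \cite{Katetov}.

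\begin{corollary}
If $\theta$ is an aperiodic automorphism of a von Neumann algebra, then there are projections $q_1,q_2,q_3$ with sum $1$ such that $q_i\theta(q_i)=0$ for $i=1,2,3$.
\end{corollary}

\begin{proof}
Take a castle with bases $p,q$ and heights $2,3$. Put $q_1=p+q$, $q_2=\theta(q_1)$ and $q_3=\theta^2(q)$. The sum of the top levels of a castle is mapped onto its base. Hence $\theta(q_2)\le q_1+q_3$ and $\theta(q_3)\le q_1$.
\end{proof}

\begin{remark}
Aperiodicity is essential in Section \ref{finite}, and Theorem \ref{infinite} has no analogue for arbitrary automorphisms of finite algebras. If $V$ is a unitary and $\Ad V$ has a castle with heights at least $2$, then $\tau(V)=0$ for every trace $\tau$. This condition is destroyed by arbitrarily small perturbations of $V$.
\end{remark}

\end{document}
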